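# Restricted Quantifier Collapse for Pseudo-finite Fields of Every Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt and Hrushovski showed that, in a pseudo-finite field of positive characteristic, first-order logic with a predicate for a finite set does not collapse to higher-order logic over that set. They also showed that the theory of these fields has no elementary decision procedure. They left characteristic zero open.

We determine the level of collapse of every pseudo-finite field. In positive characteristic, no expansion of the signature restores collapse. In characteristic zero, almost every completion collapses to second-order logic. We identify the exceptions exactly: they collapse at no order, but they have expansions that collapse to second order.

We also show that the theory of pseudo-finite fields of characteristic zero, and the theory of the prime finite fields, have elementary decision procedures. Under the quasi-Riemann hypothesis, both have exactly the complexity of Presburger arithmetic. Finally, we separate any two consecutive levels of collapse by a decidable $\omega$-stable theory.

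## 1. Introduction

Fix an infinite field and a finite set $P$ of its elements. A first-order sentence can ask whether some $x$ makes $x+u$ a square for every $u\in P$. Here $u$ ranges over the data, while $x$ ranges over the whole field. Embedded finite model theory asks how much power such unrestricted quantifiers add. Over the real and complex fields they can be traded for quantifiers over the data. This is called *restricted quantifier collapse* (RQC).

Benedikt and Hrushovski [2] introduced weaker forms of collapse. A theory is $k$-RQC if quantifiers of order $k$ over the data suffice, and $\omega$-RQC if the order may depend on the formula. Their principal natural example of failure is a pseudo-finite field of positive characteristic. Such a field interprets every iterated powerset of $P$ and is not $\omega$-RQC. They deduced that the theory of finite fields is non-elementary. Their argument uses a definable bilinear form over the prime field, and they list characteristic zero among their open problems.

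**Collapse in every characteristic.** Our main result, Theorem 1, divides the pseudo-finite fields into three classes. In positive characteristic we strengthen the theorem of [2]: no *expansion* of the field is $\omega$-RQC. In characteristic zero almost all completions are $2$-RQC. The remaining ones are not $\omega$-RQC, but have $2$-RQC expansions. The dividing line is an explicit condition on the algebraic numbers in the field.

**Pure relational computation.** In positive characteristic, isomorphism-invariant sentences can express all of higher-order logic [2]. We show that in characteristic zero they express exactly second-order logic.

**Decision procedures.** Ax [1] proved that the theory of the prime fields $\mathbb F_p$ is decidable, as is the theory of pseudo-finite fields of characteristic zero. The best upper bound we know in the literature is primitive recursive [15]; see also the recent discussion in [6]. We decide both theories in triply exponential space. Thus the non-elementary lower bound of [2] does not extend to them. We also prove a lower bound, and match it under the quasi-Riemann hypothesis.

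**The hierarchy of collapse levels.** In [2] there are decidable theories that are $(k+2)$-RQC but not $k$-RQC. The authors ask about consecutive levels, and about NIP examples. We separate all consecutive levels by $\omega$-stable theories.

**Our techniques.** A quantifier over a pseudo-finite field amounts to a quantifier over Frobenius elements in a cover of the line. This is the idea behind Galois stratification [14, 15]. We use two features of covers in characteristic zero. First, compatible automorphisms of covers with few branch points can be glued, so that monodromy can be guessed and then checked locally. Second, covers are tame, so that one cylindrical decomposition [8] serves for all the quantifiers of a sentence. Our analysis of the exceptional fields builds on the work of Beyarslan and Hrushovski [5] and Beyarslan and Chatzidakis [4] on algebraic closure.

**Organization.** Section 2 gives definitions and background. Section 3 states the classification and proves its positive parts, and Section 4 proves its negative parts. Section 5 treats decision procedures and Section 6 the hierarchy. Section 7 lists what remains open.

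## 2. Definitions and prior results

We follow the terminology of [2]. Let $T$ be a complete $L$-theory and $V$ a finite relational signature disjoint from $L$. Put $L_V=L\cup V$, and write $L_P$ when $V$ is a single unary predicate. An *embedded finite model* is a pair $(M,I)$, where $M\models T$ and $I$ interprets $V$ by finite relations on $M$. The elements occurring in these relations form the *active domain* $\mathrm{Adom}(I)$.

A *$k$-RQ formula* is built from arbitrary $L$-formulas and $V$-atoms, using variables and quantifiers of order at most $k$ over the active domain. Elements have order $1$, relations of any arity have order $2$, and so on. Equivalence always means equivalence over embedded finite models. Since $T$ is complete, it can be tested in a single model.

- $T$ is *$k$-RQC* if, for every $V$, every $L_V$ formula is equivalent to a $k$-RQ formula.
- $T$ is *$\omega$-RQC* if every $L_P$ formula is equivalent to a $k$-RQ formula for some $k$.
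- $T$ is *potentially $k$-RQC* if some expansion of it is $k$-RQC.
- $T$ is *persistently unrestricted* if no expansion of it is $\omega$-RQC.

A sentence is *isomorphism-invariant* if its truth depends only on the isomorphism type of $I$. We refute collapse by a variant of a test from [2].

**Lemma 1.** *Let $\phi(\bar x)$ be an $L_P$ formula. Suppose that for every finite set $\Delta$ of $L$-formulas there are $(M,P)$ and tuples $\bar a,\bar a'$ such that $\phi(\bar a)\wedge\neg\phi(\bar a')$ holds, while $\delta(\bar a,\bar u)\leftrightarrow\delta(\bar a',\bar u)$ for all $\delta\in\Delta$ and all $\bar u$ from $P$. Then $T$ is not $\omega$-RQC.*

*Proof.* Given an RQ formula, let $\Delta$ contain its $L$-subformulas and the equalities. By induction on subformulas, it cannot distinguish $\bar a$ from $\bar a'$. ∎

**Pseudo-finite fields.** A field $F$ is *pseudo-finite* if it is perfect, its absolute Galois group is $\widehat{\mathbb Z}$, and every absolutely irreducible $F$-variety has an $F$-point. We write $F^{(n)}$ for its extension of degree $n$, and $\mathrm{Abs}(F)$ for its subfield of elements algebraic over the prime field. We use the following facts. The first three are in [1, 14], and the last is due to Duret [10].

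- **(F1)** An isomorphism between relatively algebraically closed subfields of pseudo-finite fields is elementary. In particular, $\mathrm{Abs}(F)$ determines $\mathrm{Th}(F)$.
- **(F2)** A field of characteristic zero with procyclic absolute Galois group is relatively algebraically closed in some pseudo-finite field.
- **(F3)** A sentence holds in all pseudo-finite fields of characteristic zero if and only if it holds in $\mathbb F_p$ for all but finitely many primes $p$.
- **(F4)** If $\operatorname{char}F\ne2$ and $R\subseteq F$ is finite, then every subset of $R$ has the form $\{r\in R:t+r\text{ is a square}\}$ for some $t\in F$.

Pseudo-finite fields are not NIP [10], while $1$-RQC theories are NIP (see [2]). So no expansion of a pseudo-finite field is $1$-RQC.

## 3. Second-order collapse in characteristic zero

Which pseudo-finite fields have some form of collapse? The answer involves the group $\mu_{\ell^\infty}$ of all roots of unity of $\ell$-power order.

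**Definition.** A pseudo-finite field $F$ of characteristic zero is *exceptional* if, for some prime $\ell$, either $\mu_{\ell^\infty}\subseteq F$, or $\mathrm{Abs}(F)$ has no extension of degree $\ell$.

**Theorem 1.** *Let $F$ be a pseudo-finite field.*

1. *If $F$ has characteristic zero and is not exceptional, then $\mathrm{Th}(F)$ is $2$-RQC.*
2. *If $F$ is exceptional, then $\mathrm{Th}(F)$ is not $\omega$-RQC, but it is potentially $2$-RQC.*
3. *If $F$ has positive characteristic, then $\mathrm{Th}(F)$ is persistently unrestricted.*

By (F2), the fixed field of any $\sigma\in\mathrm{Gal}(\mathbb Q^{\rm alg}/\mathbb Q)$ occurs as $\mathrm{Abs}(F)$. The identity gives an exceptional field. In every exceptional case, some $\ell$-adic cyclotomic character takes a torsion value at $\sigma$. Hence the first case holds for almost all $\sigma$ in Haar measure.

**Theorem 2.** *In any pseudo-finite field of characteristic zero, the isomorphism-invariant $L_V$ sentences define exactly the second-order definable classes of finite $V$-structures.*

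By [23], these are the classes in the polynomial hierarchy.

We derive Theorem 2 and the positive parts of Theorem 1 from a collapse to a set somewhat larger than the active domain. Throughout this section, $F$ has characteristic zero, $K=F^{\rm alg}$, and $\sigma$ is a topological generator of $\mathrm{Gal}(K/F)$. "Bounded" means bounded independently of the finite sets under discussion.

### 3.1. Collapse to an algebraic hull

Let $A$ be a finite subset of an algebraically closed field of characteristic zero. For $d\geq1$, its *hull* $H_d(A)$ is the set of roots of all nonzero polynomials $f(\bar a,Y)$. Here $\bar a$ is a tuple from $A$ of length at most $d$, and $f\in\mathbb Z[\bar X,Y]$ has degree at most $d$ and coefficients of absolute value at most $d$. We write $H_d(A,x)$ for $H_d(A\cup\{x\})$.

The hulls of $A$ increase to $\mathbb Q(A)^{\rm alg}$ and are stable under automorphisms fixing $A$. Moreover, $H_d(A)$ is the union of the $H_d(A_0)$ with $A_0\subseteq A$ and $|A_0|\le d$. Quantifier elimination for algebraically closed fields gives:

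$(*)$ For each ring formula $\alpha(y,\bar x)$ there is $d$ such that every finite set defined by an instance $\alpha(y,\bar a)$ lies in $H_d(\bar a)$.

In particular, a hull of a hull lies in a hull of bounded index.

A *hull formula* $\psi(\bar x)$ consists of an index $d$ and a second-order formula whose quantifiers range over $H_d(A)\subseteq K$, where $A=\mathrm{Adom}(I)\cup\bar x$. It may use $V$-atoms, polynomial equations over $\mathbb Z$, and atoms $\sigma(u)=v$. By quantifier elimination, it may also use any formula of the pure field $K$. Thus smaller hulls are definable in larger ones, and the index can be increased at will.

**Theorem 3.** *Every $L_V$ formula is equivalent to a hull formula. The same hull formula works for all $F$ of characteristic zero and all generators $\sigma$.*

Let $t$ be transcendental over $K$, and put $\Omega=K(t)^{\rm alg}$. A *specialization at* $b\in K$ is a $K$-place $\pi:\Omega\to K\cup\{\infty\}$ with $\pi(t)=b$. Any two specializations at $b$ differ by an element of $\mathrm{Gal}(\Omega/K(t))$.

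**Lemma 2.** *For each $d$ and each finite set $\Delta$ of integer polynomials there is $d'$ with the following property. If $A\subseteq K$ is finite and $b\in K\setminus H_{d'}(A)$, then every specialization at $b$ maps $H_d(A,t)$ bijectively onto $H_d(A,b)$, preserving the vanishing and non-vanishing of members of $\Delta$. Moreover, the Galois extension $K(H_d(A,t))/K(t)$ is unramified at $b$.*

*Proof.* By $(*)$, choose $j\ge d$ so that $H_j(A,t)$ contains all differences of elements of $H_d(A,t)$, and all values of members of $\Delta$ on that set. Consider the polynomials $f(t,Y)\in K[t][Y]$ that define $H_j(A,t)$. Choose $d'$ so that $H_{d'}(A)$ contains the roots of all their nonzero coefficients.

The highest and lowest nonzero coefficients of each $f$ are then nonzero at $b$. So $\pi$ takes a finite nonzero value on each nonzero element of $H_j(A,t)$. This gives injectivity and the assertion about $\Delta$. Applying $\pi$ to the factorizations $f=c(t)\prod_i(Y-w_i)$ shows that the image of $H_d(A,t)$ is $H_d(A,b)$. Finally, injectivity forces the inertia group of $\pi$ to fix $H_d(A,t)$ pointwise. ∎

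Suppose $A\subseteq F$. Put $W=H_d(A,t)$ and $G=\mathrm{Gal}(K(W)/K(t))$. Let $\Sigma$ be the set of automorphisms of $K(W)$ that extend $\sigma$ and fix $t$. It is a coset of $G$. Call $\tau\in\Sigma$ a *Frobenius* of $\pi$ if $\pi\tau=\sigma\pi$ on $K(W)$. The next lemma is the standard field-crossing argument [14].

**Lemma 3.** *Every specialization at a point of $F$ has a Frobenius. Every $\tau\in\Sigma$ is a Frobenius of specializations at infinitely many points of $F$.*

*Proof.* Let $\tau\in\Sigma$ and $\pi(t)\in F$. Then $\sigma\pi\tau^{-1}$ is a $K$-place of $K(W)$ over the same point as $\pi$. So it equals $\pi g$ for some $g\in G$, and $g\tau$ is a Frobenius.

For the second assertion, the closed subgroup generated by $\tau$ maps isomorphically onto $\mathrm{Gal}(K/F)\cong\widehat{\mathbb Z}$. Its fixed field is therefore the function field of an absolutely irreducible curve over $F$, whose base change to $K$ has function field $K(W)$. This curve has infinitely many smooth $F$-points. Those at which $t$ is finite give the required places. ∎

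For $b$ as in Lemma 2, a specialization carries $G$ to a permutation group $M_d(A,b)$ on $H_d(A,b)$. This *monodromy group* does not depend on the specialization. Our main tool is that it is definable.

**Proposition 1.** *For each $d$ there are $e,e'$ and an existential second-order formula that defines $M_d(A,b)$ within $H_e(A,b)$, for all finite $A\subseteq K$ and all $b\notin H_{e'}(A)$. The formula uses only polynomial equations, the parameter $b$, and a predicate for $A$.*

*Proof of Theorem 3, assuming Proposition 1.* We use induction on formulas. Only the step $\exists x\,\phi(x,\bar y)$ needs an argument. Let $\psi$ be a hull formula for $\phi$, with index $d$ and set of polynomials $\Delta$. Put $A=\mathrm{Adom}(I)\cup\bar y$. Take $d'$ from Lemma 2 and $e'\ge d'$ from Proposition 1.

For $x\in H_{d'}(A)$, the set $H_d(A,x)$ lies in a hull of $A$ of bounded index. So a hull formula can say that some $x\in H_{d'}(A)$ satisfies $\sigma(x)=x$ and $\psi(x,\bar y)$.

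By Lemmas 2 and 3, there is a witness in $F\setminus H_{d'}(A)$ exactly when, for some $\tau\in\Sigma$, the formula $\psi(t,\bar y)$ holds in $W$ with $\tau$ in place of $\sigma$. Take any $b\in F\setminus H_{e'}(A)$ and a specialization at $b$, with Frobenius $\tau_0$. It carries $\Sigma=\tau_0G$ to $\sigma M_d(A,b)$. The condition becomes:

> for some $g\in M_d(A,b)$, the formula $\psi(b,\bar y)$ holds in $H_d(A,b)$ with $\sigma g$ in place of $\sigma$.

A suitable $b$ exists in a hull of $A$ of bounded index: take the least positive integer outside $H_{e'}(A)$. Quantifying over $b$ and applying Proposition 1 gives a hull formula. ∎

### 3.2. Checking monodromy locally

Fix a number $D$. For finite $S\subseteq K$, let $E_S\subseteq\Omega$ be the compositum of the Galois extensions of $K(t)$ of degree at most $D$ that are unramified outside $S\cup\{\infty\}$.

We use the Riemann existence theorem in the following form [17, XIII]. The Galois group of the maximal extension of $K(t)$ unramified outside $S\cup\{\infty\}$ is free profinite on elements $\gamma_b$, $b\in S$, where $\gamma_b$ generates an inertia group over $b$. In particular $E_S/K(t)$ is finite.

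**Lemma 4.** *Let $B\subseteq K$ be finite. Suppose that $g_S\in\mathrm{Gal}(E_S/K(t))$ is given for each $S\subseteq B$ with $|S|\le s$, and that $g_S$ extends $g_{S'}$ whenever $S'\subseteq S$. Then the $g_S$ have a common extension to $E_B$.*

*Proof.* The group $\Gamma=\mathrm{Gal}(E_B/K(t))$ is the quotient of the free profinite group on the $\gamma_b$ by the intersection of its open normal subgroups of index at most $D$. Every continuous endomorphism maps this intersection into itself. So for $S\subseteq B$ there is an endomorphism $r_S$ of $\Gamma$ that fixes $\gamma_b$ for $b\in S$ and kills the other generators. We have $r_Sr_{S'}=r_{S\cap S'}$.

The kernel of $r_S$ is the normal subgroup generated by the $\gamma_b$ with $b\notin S$. Its fixed field is the largest subextension unramified outside $S\cup\{\infty\}$. This field is $E_S$, because its Galois group $r_S(\Gamma)$ embeds, as $\Gamma$ does, in a product of groups of order at most $D$.

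We may thus regard $g_S$ as an element of $r_S(\Gamma)$. Compatibility says that $r_{S'}(g_S)=g_{S\cap S'}$. List the sets of size at most $s$ as $S_1,S_2,\dots$, and define
$$h_0=1,\qquad h_j=h_{j-1}\cdot r_{S_j}(h_{j-1})^{-1}\cdot g_{S_j}.$$
Then $r_{S_j}(h_j)=g_{S_j}$. For $i<j$, induction gives
$$r_{S_i}(h_j)=g_{S_i}\cdot g_{S_i\cap S_j}^{-1}\cdot g_{S_i\cap S_j}=g_{S_i}.$$
The last $h_j$ is the required extension. ∎

The correction step is the one familiar from Moore's proof that simplicial groups are Kan complexes.

**Lemma 5.** *For all $D,s$ there is $e$ such that $E_S\subseteq K(H_e(S,t))$ whenever $|S|\le s$.*

*Proof.* Let $C_j$ be the variety of $j$-tuples of distinct points of the affine line. Over $\mathbb C$, the projection $C_{j+1}\to C_j$ is a fibre bundle with fibres $\mathbb C\setminus S$. It has the continuous section $t=1+\sum_{b\in S}|b|$. Hence $\pi_1(C_{j+1})=\Phi\rtimes\pi_1(C_j)$, where $\Phi$ is the fundamental group of the fibre.

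Let $N$ be the intersection of the normal subgroups of $\Phi$ of index at most $D$. It is characteristic and has finite index. The subgroup $N\rtimes\pi_1(C_j)$ defines a finite cover $Y\to C_{j+1}$ whose restriction to each fibre has function field $E_S$.

This cover is algebraic. In characteristic zero, finite étale covers are unaffected by extension of algebraically closed fields [17, XII, XIII]. So $Y$ is defined over $\mathbb Q^{\rm alg}$, and the description of its fibres also holds over $K$. The variety $Y$ is affine, and $E_S$ is generated over $K(t)$ by the coordinates of a point of $Y$ above $(S,t)$. Apply $(*)$ to the union of the conjugates of $Y$, for each $j\le s$. ∎

*Proof of Proposition 1.* Take $d'$ from Lemma 2. Choose $D$ and $s$ so that
$$[K(H_d(A_0,t)):K(t)]\le D\quad\text{and}\quad|H_{d'}(A_0)|\le s\qquad\text{whenever }|A_0|\le d.$$
Put $B=H_{d'}(A)$ and $k=\max(d,sd')$. Every $S\subseteq B$ with $|S|\le s$ has a *support*, meaning a set $A_S\subseteq A$ of size at most $k$ with $S\subseteq H_{d'}(A_S)$. By Lemma 5 and $(*)$, there is $e\ge d$ such that $E_S\subseteq K(H_e(A_S,t))$ for every support. Let $e'\ge d'$ be given by Lemma 2 for $e$, and let $b\notin H_{e'}(A)$.

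*Claim.* A permutation $g$ of $H_d(A,b)$ lies in $M_d(A,b)$ if and only if it extends to a permutation $g'$ of $H_e(A,b)$ such that
$$g'|_{H_e(A_1,b)}\in M_e(A_1,b)\qquad\text{for all }A_1\subseteq A\text{ with }|A_1|\le 2k.\tag{1}$$

For necessity, extend a field automorphism to $\Omega$. For sufficiency, use a specialization to regard $g'$ as a permutation of $H_e(A,t)$. By (1), it induces an automorphism $g_{A_1}$ of each $K(H_e(A_1,t))$ over $K(t)$. These automorphisms are compatible with inclusions.

Put $g_S=g_{A_S}|_{E_S}$. This does not depend on the support, since the union of two supports has size at most $2k$. The family $(g_S)$ is compatible, since a support of $S$ is also a support of its subsets. By Lemma 4, it extends to an automorphism $h$ of $E_B$.

If $A_0\subseteq A$ has size at most $d$, then it is a support of $S=H_{d'}(A_0)$, and $H_d(A_0,t)\subseteq E_S$ by Lemma 2. So $h$ agrees with $g'$ on each $H_d(A_0,t)$, and hence on $H_d(A,t)$. This proves the claim.

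It remains to see that (1) is first-order. Consider the curve
$$Z=\{(x,\bar z):x\notin H_{e'}(A_1),\ \bar z\text{ enumerates }H_e(A_1,x)\}.$$
It belongs to one of finitely many definable families in $K$. By Lemma 2, it is the union of the sets of specializations of $(t,\bar w)$ at such $x$, as $\bar w$ runs over the enumerations of $H_e(A_1,t)$. Each of these sets is irreducible and closed in $Z$. If two of them meet, the injectivity in Lemma 2 shows that the enumerations are Galois conjugate, so the sets coincide.

Thus (1) holds at $A_1$ exactly when $(b,\bar z)$ and $(b,g'\bar z)$ lie on the same irreducible component of $Z$, for an enumeration $\bar z$ of $H_e(A_1,b)$. Lying on a common irreducible component is definable in definable families over an algebraically closed field [9]. ∎

### 3.3. From the hull back to the active domain

To turn a hull formula into a $2$-RQ formula, we name the elements of the hull. A *system of names* is a finite list of partial functions $\lambda_i$, on tuples $\bar a$ of length at most $d$, whose values at $\bar a$ are exactly the elements of $H_d(\bar a)$.

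Quantifiers over the hull then become quantifiers over pairs $(i,\bar a)$ and over relations on such pairs. This requires only finitely many *naming relations* on $A$. They say which names are defined, and which equalities, polynomial equations and $\sigma$-atoms of the formula hold among named elements and elements of $A$. The free variables belonging to $A$ are handled by finite case distinctions.

*Proof of Theorem 2.* Take a hull formula for an isomorphism-invariant sentence. Order $K$ arbitrarily, and let $\lambda_i(\bar a)$ be the $i$th element of $H_d(\bar a)$. By Ramsey's theorem there is an infinite sequence in $F$ on which the naming relations depend only on the order of the indices. On structures placed along this sequence, our sentence is equivalent to a second-order sentence over $V\cup\{<\}$. By invariance its truth does not depend on the order, which can therefore be quantified existentially.

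Conversely, for all but finitely many $c\in F$, the map $\bar a\mapsto\sum_i c^ia_i$ is injective on $\mathrm{Adom}(I)^r$. By (F4), every $r$-ary relation on the active domain is coded by a pair $(c,t)$. So unrestricted quantifiers simulate second-order ones. ∎

*Proof that every $F$ of characteristic zero is potentially $2$-RQC.* We may assume that $F$ is countable. We construct a linear order $\prec$ on $F$ with the following property.

> Let $A\subseteq F$ be finite, $W=H_d(A,t)$ and $\tau\in\Sigma$. Let $<$ be a linear order on the $\tau$-fixed elements of $W$ that agrees with $\prec$ on $W\cap F$. Then at infinitely many $b\in F$ some specialization has Frobenius $\tau$ and carries $<$ to $\prec$.

List the countably many tuples $(A,d,\tau,<)$, each infinitely often. At each stage $\prec$ has been defined on a finite set $C$. Enlarge $C$ to contain $W\cap F$ and the next element of $F$. If the two orders agree on $W\cap F$, use Lemma 3 to choose a specialization $\pi$ at a new point, with Frobenius $\tau$. By avoiding finitely many points, we can make $\pi$ finite and injective on $W$, with $\pi(W\setminus K)$ disjoint from $C$. Now amalgamate the image of $<$ with the order on $C$.

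The proof of Theorem 3 then works for $(F,\prec)$, with hull formulas allowed to use $\prec$ on $\sigma$-fixed elements. There is one change. Besides $g$, the formula guesses an order on the fixed points of $\sigma g$ that agrees with $\prec$ on $W\cap F$. This last set is definable. Indeed, $W\cap K\subseteq H_j(A)$ for a bounded $j$. If $b$ avoids a sufficiently large hull, Lemma 2 gives $W\cap K=H_d(A,b)\cap H_j(A)$.

Finally, add constants for all elements of $F$, treating those in a given formula as free variables. Then $(F^{(d!)},\sigma)$ is definable using a basis, and it carries a definable lexicographic order. It contains every $H_d(\bar a)$. Naming elements by their rank makes all naming relations definable, so hull formulas become $2$-RQ formulas. ∎

In a non-exceptional field, rigidity replaces the order. The valuation argument in the next lemma is adapted from [4], where it is used over an elementary submodel. We need a special case of a theorem of Koenigsmann [11, Theorem 5.4.3]: *if the absolute Galois group of a field has a Sylow $\ell$-subgroup that is abelian and not procyclic, then the field has a henselian valuation whose residue characteristic is not $\ell$ and whose value group is not $\ell$-divisible.*

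**Lemma 6.** *Suppose $F$ is not exceptional. For all $d,k$ there is $e\ge d$ with the following property. Let $A\subseteq F$ have size at most $k$. Let $\gamma$ be a permutation of $H_e(A)$ that fixes $A\cup H_e(\emptyset)$ pointwise, commutes with $\sigma$, and preserves the graphs of addition and multiplication. Then $\gamma$ agrees on $H_d(A)$ with a power of $\sigma$.*

*Proof.* Otherwise, take an ultraproduct of counterexamples as $e\to\infty$. We obtain a finite set $A$ and commuting automorphisms $\sigma,\gamma$ of $\mathbb Q(A)^{\rm alg}$ over $\mathbb Q(A)$. On $\mathbb Q^{\rm alg}$, $\sigma$ acts as before and $\gamma$ is trivial. On $H_d(A)$, $\gamma$ is not a power of $\sigma$. Let $\Gamma$ be the closed abelian group that they generate, and $E$ its fixed field.

Suppose some Sylow subgroup $\Gamma_\ell$ is not procyclic. Take the valuation $v$ on $E$ given by Koenigsmann's theorem, and $a\in E^\times$ with $v(a)$ not divisible by $\ell$. Each $E(a^{1/\ell^j})$ is totally ramified of degree $\ell^j$. It is Galois, as $\Gamma$ is abelian, so it contains the $\ell^j$th roots of unity. Its residue field is that of $E$, so by Hensel's lemma these roots lie in $E$. Hence $\sigma$ fixes $\mu_{\ell^\infty}$, contrary to assumption.

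Thus each $\Gamma_\ell$ is procyclic, and is generated by the $\ell$-part of $\sigma$ or by that of $\gamma$. In the latter case the $\ell$-part of $\sigma$ is trivial on $\mathbb Q^{\rm alg}$. Then $\mathrm{Abs}(F)$ has no extension of degree $\ell$, again contrary to assumption. So $\sigma$ topologically generates $\Gamma$, which contradicts the choice of $\gamma$. ∎

*Proof of Theorem 1(1).* Take a hull formula of index $d$. Call $A_0\subseteq A$ *adequate* if $|A_0|\le d\cdot d!$ and $F(H_d(A_0))=F(H_d(A))$. Adequate sets exist, since these fields lie in $F^{(d!)}$. Adequacy is a $1$-RQ condition. Take $e$ from Lemma 6 with $k=d\cdot d!+d$, and put $n=e!$.

Fix an adequate $A_0$ and an enumeration $\theta$ of $H_e(A_0)$. Given a tuple $\bar a$ from $A$ of length at most $d$, consider the enumerations of $H_e(A_0\cup\bar a)$ that begin with $\theta$. Each determines a finite table, recording the positions of $\bar a$ and the graphs of $+$, $\cdot$ and $\sigma$. Keep the enumerations whose table is lexicographically least.

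Any two of these differ by a permutation as in Lemma 6. It acts on $H_d(A_0\cup\bar a)$ as a power of $\sigma$ fixing $H_d(A_0)$, and hence trivially, by adequacy. So each element of $H_d(\bar a)$ has a well-defined position. This gives a system of names.

The field $F^{(n)}$ is interpretable in $F$ with parameters. The naming relations are therefore given by finitely many $L$-formulas $\chi(\bar y;\bar z)$, where $\bar z$ codes $F^{(n)}$, the restriction of $\sigma$ to it, $A_0$ and $\theta$. It remains to remove $\bar z$.

Call $\bar z$ *admissible for $A_0$* if it codes an extension of degree $n$, any generator of its Galois group, the set $A_0$, and any enumeration of $H_e(A_0)$. This is an $L$-definable condition. Every admissible $\bar z$ gives a correct translation. Indeed, the generator lifts to a topological generator, Theorem 3 holds for all of these, and Lemma 6 depends only on the group generated.

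For fixed $A_0$, the coded objects fall into at most $m$ isomorphism classes over $F$, where $m$ is bounded. Hence there are at most $m$ possibilities for the list of relations $\chi(\,\cdot\,;\bar z)$.

Our $2$-RQ formula guesses an adequate $A_0$ and relations $R_\chi$ on $A$. It asserts that, for any $m$ instances of these relations, some admissible $\bar z$ gives them the guessed truth values. This assertion is $1$-RQ in the $R_\chi$, since the quantifier on $\bar z$ occurs only inside $L$-formulas. It implies that one admissible $\bar z$ matches all instances: otherwise, choose one failing instance for each of the $m$ possibilities. The formula then evaluates the hull formula using the $R_\chi$ as naming relations. ∎

## 4. Failure of collapse, with and without expansion of the signature

We turn to the negative parts of Theorem 1. In an exceptional field, the obstruction is a symmetry that prevents us from naming roots. In positive characteristic, it is a Ramsey property, and this survives expansion.

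### 4.1. Exceptional fields are not $\omega$-RQC

We use a twisted path, in the spirit of Cai, Fürer and Immerman [7]. Call $f\in\mathbb Q[U,Y]$, monic of degree $\ell$ in $Y$, *cyclic* if the following holds for every algebraically closed field $k$ of characteristic zero. Over the rational function field $k(u)$, the $\ell$ roots of $f(u,Y)$ are linearly independent, and the Galois group is generated by an $\ell$-cycle on them. For algebraically independent $u_1,\dots,u_n$, we list the roots of $f(u_i,Y)$ in cyclic order as $X_i=\{x_{i,a}:a\in\mathbb Z/\ell\}$.

**Lemma 7.** *Let $F$ be exceptional at the prime $\ell$. There is a cyclic $f$ such that, for every $n$, some $F'\equiv F$ contains algebraically independent $u_1,\dots,u_n$ and the sets $X_i$, with the following property. For each $1\le j<n$, the map $\rho_j$ that fixes all $u_i$, fixes $X_i$ pointwise for $i\le j$, and sends $x_{i,a}$ to $x_{i,a+1}$ for $i>j$, is elementary.*

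*Proof.* It suffices to find an automorphism $\tilde\sigma$ of $\mathbb Q(\bar u)^{\rm alg}$ that extends $\sigma|_{\mathbb Q^{\rm alg}}$, fixes all $u_i$ and $x_{i,a}$, and commutes with an extension of each $\rho_j$. Then (F2) embeds the fixed field of $\tilde\sigma$ as a relatively algebraically closed subfield of a pseudo-finite field $F'$. Both $F'\equiv F$ and the elementarity of $\rho_j$ follow from (F1). The two constructions below adapt those of [5] and [4], respectively.

Suppose first that $\mu_{\ell^\infty}\subseteq F$. Embed $\mathbb Q(\bar u)^{\rm alg}$ in the field of Hahn series over $\mathbb Q^{\rm alg}$ in $u_1,\dots,u_n$, with exponents in the lexicographically ordered group $\mathbb Q^n$. Let $\tilde\sigma$ act on coefficients. Fix a primitive $\ell$th root of unity $\zeta$, and put
$$x_{i,a}=\sum_{0\le m<\ell}\zeta^{am}u_i^{m/\ell}.$$
These are the roots of a cyclic polynomial, with linear independence given by the Vandermonde determinant. Choose a homomorphism $\epsilon:\mathbb Q/\mathbb Z\to\mu_{\ell^\infty}$ with $\epsilon(1/\ell)=\zeta$. Let $\rho_j$ multiply the coefficient of $\bar u^{\bar q}$ by $\epsilon(q_{j+1}+\dots+q_n)$. It commutes with $\tilde\sigma$, because $\sigma$ fixes the values of $\epsilon$.

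Suppose instead that $\mathrm{Abs}(F)$ has no extension of degree $\ell$. Take a regular Galois extension of $\mathbb Q(u)$ with group $\mathbb Z/\ell$ [14, Ch. 16]. Let $f$ be the minimal polynomial of a normal basis generator that is integral over $\mathbb Q[u]$. Then $f$ is cyclic, and
$$\mathrm{Gal}\big(\mathbb Q^{\rm alg}(\bar u,X_1,\dots,X_n)/\mathbb Q(\bar u)\big)=\mathrm{Gal}(\mathbb Q^{\rm alg}/\mathbb Q)\times(\mathbb Z/\ell)^n.$$
Let $\Gamma$ be the product of $\prod_{q\ne\ell}\mathbb Z_q$ and the free pro-$\ell$ group on $n-1$ generators. By our assumption, there is a homomorphism from $\Gamma$ to the displayed group sending a generator of the first factor to $(\sigma,0)$ and the free generators to the $\rho_j$. Every Sylow subgroup of $\Gamma$ is free, so $\Gamma$ is projective [14, Ch. 22]. The homomorphism therefore lifts to the absolute Galois group of $\mathbb Q(\bar u)$. This gives the commuting automorphisms. ∎

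*Proof that an exceptional field is not $\omega$-RQC.* Take $f$ from Lemma 7. For a finite set $P$, let $U=\{u\in P:u+1\in P\}$, and let $X(u)$ be the set of roots of $f(u,Y)$ in the field. Define a graph on $\bigcup_{u\in U}X(u)$ as follows. Whenever $u\neq u'$ lie in $U$ and $\beta:X(u)\to X(u')$ is a bijection with
$$v(\beta):=\sum_{z\in X(u)}z\,\beta(z)\in P,$$
join each $z$ to $\beta(z)$. This graph is $L_P$-definable, and by (F4) we can quantify over its sets of vertices. So some $L_P$ formula $\phi(y,y')$ says that $y$ and $y'$ lie in the same component.

In the field of Lemma 7, put $v_i=\sum_a x_{i,a}x_{i+1,a}$ and
$$P=\{u_i,\ u_i+1:1\le i\le n\}\cup\{v_i:1\le i<n\}.$$

Let $\beta:X_i\to X_j$ be a bijection, with $i\ne j$. Since $X_j$ is linearly independent over $\mathbb Q(u_i)^{\rm alg}(u_j)$, the value $v(\beta)$ determines $\beta$. In particular, rotating $X_j$ changes it, so it is not algebraic over $u_i$. By symmetry it is not algebraic over $u_j$.

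It follows that the elements $u_i,v_j$ are pairwise algebraically independent, so $U=\{u_1,\dots,u_n\}$. It also follows that $v(\beta)\in P$ exactly when $|i-j|=1$ and $\beta$ preserves the second index. Thus the graph consists of the $\ell$ disjoint paths $x_{1,a},\dots,x_{n,a}$. The formula $\phi$ holds of $(x_{1,0},x_{n,0})$ and fails of $(x_{1,0},x_{n,1})$.

A tuple of fewer than $n-1$ elements of $P$ omits some $v_j$. The elementary map $\rho_j$ fixes this tuple and sends the first pair to the second. Lemma 1 applies. ∎

### 4.2. Positive characteristic is persistently unrestricted

We combine the definition of linear span from [2] with a Ramsey argument like the one used there for Boolean algebras.

An *$r$-family* is a collection of $r$ pairwise disjoint nonempty subsets of $\{1,\dots,N\}$, listed by increasing minimum. The Graham–Rothschild theorem [16] says the following. Fix $r\le n$ and a finite number of colours, and let $N$ be sufficiently large. Then for any colouring of the $r$-families there is an $n$-family such that all $r$-families formed from unions of its members have the same colour.

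*Proof of Theorem 1(3).* Let $M$ be any expansion of a pseudo-finite field $F$ of characteristic $p$. As in finite fields, $Z=\{z^p-z:z\in F\}$ has index $p$ in the additive group. So $(x,y)\mapsto xy+Z$ is a non-degenerate $\mathbb F_p$-bilinear form, and
$$\phi(y):\qquad\forall x\,\big[(\forall u\in P\ \ xu\in Z)\to xy\in Z\big]$$
defines the $\mathbb F_p$-span of $P$.

Let $\Delta$ be a finite set of formulas $\delta(y,u_1,\dots,u_m)$ of $M$. For large $N$, take linearly independent $e_1,\dots,e_N\in F$, and write $e_C=\sum_{i\in C}e_i$. Colour each $(m+1)$-family by the truth values of $\Delta$ on all tuples of elements $e_C$, where $C$ ranges over the unions of its members. Let $C_1,\dots,C_{m+2}$ be a homogeneous family, and put
$$P=\{e_{C_1},\dots,e_{C_{m+1}}\},\qquad y=\sum_{u\in P}u,\qquad y'=y+e_{C_{m+2}}.$$
Then $\phi(y)$ holds and $\phi(y')$ fails.

Any $m$-tuple $\bar u$ from $P$ omits some $e_{C_j}$. In the family $(C_1,\dots,C_{m+1})$, replace $C_j$ by $C_j\cup C_{m+2}$. This preserves the minima and the colour. It leaves $\bar u$ unchanged and turns the total sum $y$ into $y'$. So $\delta(y,\bar u)\leftrightarrow\delta(y',\bar u)$ for all $\delta\in\Delta$, and Lemma 1 applies. ∎

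This completes the proof of Theorem 1.

## 5. Complexity of decision procedures in characteristic zero

The non-elementary lower bound of [2] comes from iterated powersets, which Theorem 2 rules out in characteristic zero. We now show that the lower bound itself fails there.

Write $\exp_3(n)=2^{2^{2^n}}$. Let $\mathcal A$ be the class of problems decided by alternating Turing machines in time $2^{2^{n^{O(1)}}}$ with $n^{O(1)}$ alternations. Presburger arithmetic is $\mathcal A$-complete under polynomial-time reductions [3].

The *quasi-Riemann hypothesis* (QRH) says that, for some $\delta>0$, no Dedekind zeta function vanishes in $\operatorname{Re}s>1-\delta$. It follows from the generalized Riemann hypothesis. Proofs have been announced in 2026 by Cureton and Thorner, building on work of OpenAI (see [13]), and by Liu [21]. We keep it as an explicit hypothesis.

**Theorem 4.** *Let $T$ be the theory of pseudo-finite fields of characteristic zero, or the theory of all prime finite fields.*

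1. *$T$ is decidable in space $\exp_3(O(n))$.*
2. *$T$ is $\mathcal A$-hard.*
3. *Under QRH, $T$ is $\mathcal A$-complete.*

The upper bounds come from the following proposition. Sentences are written with the connectives $\neg,\wedge,\vee$.

**Proposition 2.** *There is a constant $c$ with the following property. Let $\phi$ be a ring sentence of length $n$, and put $B=\exp_3(cn)$. Then there are a Galois number field $E$ of degree at most $B$, unramified at primes above $B$, and a conjugation-invariant $X\subseteq\mathrm{Gal}(E/\mathbb Q)$, such that for all primes $p>B$,*
$$\mathbb F_p\models\phi\iff\mathrm{Frob}_p\in X.$$

Galois stratification [15] refines its strata each time it builds a new cover. We fix all the strata first, and show that the covers are automatically étale over them.

*Proof.* Write $\phi$ as $Q_1x_1\cdots Q_rx_r\,\theta$, with $r\le n$ and $\theta$ quantifier-free. Let $\phi_i(x_1,\dots,x_i)$ be obtained by deleting the first $i$ quantifiers.

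**Projection.** We use the projection of Collins [8]. Let $\mathcal P_r$ be the set of polynomials in $\theta$. Regard the members of $\mathcal P_i$ as polynomials in $x_i$. Let $\mathcal P_{i-1}$ consist of their coefficients, together with the principal subresultant coefficients of all pairs $(f,\partial f/\partial x_i)$ and $(f,f^*)$, where $f,f^*$ are truncations of members of $\mathcal P_i$.

Suppose the characteristic is zero or exceeds the degrees. Then the vanishing pattern of $\mathcal P_{i-1}$ at a point determines, above that point, the degree and the number of distinct roots of each member of $\mathcal P_i$. It also determines the degree of the gcd of each pair.

If $N$ bounds the number, the degrees and the coefficient bit lengths of the polynomials at one level, then $(nN)^{O(1)}$ does so at the next. So all these quantities are at most $2^{2^{O(n)}}$. Let $m\ge2$ be a bound of this size on the sum of the degrees at each level, and put $g=m^{(m+1)^r}$. Choose $c$ so that $B$ exceeds $4g^2(m+1)^2$ and the absolute values of the integers in $\mathcal P_0$.

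**Cells.** We construct *cells* of level $i$. These are connected affine subschemes of $\mathbb A^i$, smooth over $R=\mathbb Z[1/B!]$, on which each member of $\mathcal P_i$ is zero or invertible. The only cell of level $0$ is $\operatorname{Spec}R$.

Let $C=\operatorname{Spec}O$ be a cell of level $i-1$. Each member of $\mathcal P_i$ that is nonzero over $O$ has invertible leading coefficient. Let $h$ be the monic squarefree part of the product of these polynomials. Since $O$ is a normal domain, $h\in O[x_i]$.

No two roots of $h$ can become equal above a point of $C$. Such a collision would either lower the number of distinct roots of one polynomial or raise the degree of the gcd of a pair. Hence $\{h=0\}$ is finite étale over $C$, of degree at most $m$. Its connected components are the *finite children* of $C$, and $\{h\ne0\}$ is the *open child*. The children are cells of level $i$, and they partition $C\times\mathbb A^1$.

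**Covers.** We claim that each cell $C$ of level $i$ has a finite quotient $G$ of its étale fundamental group, and a conjugation-invariant $X\subseteq G$, such that
$$\mathbb F_p\models\phi_i(a)\iff\mathrm{Frob}_a\in X\qquad(p>B,\ a\in C(\mathbb F_p)).$$
Moreover $|G|\le g_i$, where $g_r=1$ and $g_{i-1}=(mg_i)^mg_i$. Since $mg_{i-1}=(mg_i)^{m+1}$, every $g_i$ is at most $g$.

If $Y\to C$ is the corresponding $G$-cover, the condition $\mathrm{Frob}_a\in X$ means that $\mathrm{Fr}(y)=\gamma y$ for some $\gamma\in X$ and some geometric point $y$ above $a$.

We argue by downward induction. At level $r$ the trivial group works. Negation complements $X$, so we may suppose that $\phi_{i-1}=\exists x_i\,\phi_i$. Let $C$ have level $i-1$, and let its children $C_j$ have data $(Y_j,G_j,X_j)$. We construct finite étale schemes $Z_j\to C$, with $G_j$-actions, such that for $a\in C(\mathbb F_p)$:

$(\dagger)$ Some $\mathbb F_p$-point of $C_j$ above $a$ satisfies $\phi_i$ if and only if $\mathrm{Fr}(z)=\gamma z$ for some $\gamma\in X_j$ and some geometric point $z$ of $Z_j$ above $a$.

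For a finite child, take $Z_j=Y_j$.

For the open child, let $\overline Y_j$ be the normalization of $\mathbb P^1_C$ in $Y_j$. The divisor $\{h=0\}\cup\{\infty\}$ is étale over $C$, and $|G_j|$ is invertible on $C$. By Abhyankar's lemma [17, XIII §5], étale locally near this divisor $\overline Y_j$ is a disjoint union of covers $w^e=\xi$. Here $\xi$ is a local equation of the divisor and $e$ is invertible. Thus $\overline Y_j$ is smooth and proper over $C$.

Its Stein factorization $\overline Y_j\to Z_j\to C$ therefore has $Z_j$ finite étale over $C$ [17, X 1.2]. The points of a geometric fibre of $Z_j$ are the components of the corresponding fibre of $\overline Y_j$, and $G_j$ permutes them transitively.

The forward implication of $(\dagger)$ is immediate. Conversely, suppose $\mathrm{Fr}(z)=\gamma z$. Then $\gamma^{-1}\mathrm{Fr}$ is the Frobenius of an $\mathbb F_p$-form of the component $z$. By Riemann–Hurwitz, twice the genus of this curve is at most $g(m+1)$. At most $g(m+1)$ of its points lie outside $Y_j$. By Weil's bound, the number of its rational points is at least
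$$p+1-g(m+1)\sqrt p>g(m+1).$$
So some point $y$ of $Y_j$ above $a$ satisfies $\mathrm{Fr}(y)=\gamma y$. This proves $(\dagger)$.

The fundamental group of $C$ acts on a geometric fibre of $\coprod_jZ_j$, commuting with the $G_j$. Let $G$ be its image. Let $X$ consist of those $\eta\in G$ for which $\eta z=\gamma z$ for some $j$, some $z$ in the fibre of $Z_j$, and some $\gamma\in X_j$. By $(\dagger)$, these data describe $\phi_{i-1}$.

An element of $G$ is determined by its values on one point of each $G_j$-orbit. The finite children contribute at most $m$ orbits and $mg_i$ points. The open child contributes one orbit, with at most $g_i$ points. Hence $|G|\le(mg_i)^mg_i$, proving the claim. At level $0$, the claim is the proposition. ∎

*Proof of Theorem 4.* Adjoin to $E$ the square root of the product of the primes up to $B$. The resulting field $E'$ has degree $\nu\le2B$ and is ramified exactly at those primes. By [22, Proposition 6], its absolute discriminant $d_{E'}$ satisfies
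$$\log d_{E'}\le\nu\Big(\log\nu+\sum_{p\le B}\log p\Big)\le B^{O(1)}.$$
Every conjugacy class is the Frobenius class of an unramified prime $p\le d_{E'}^{O(1)}$ [19]. Under QRH the bound is polynomial in $\log d_{E'}$, by the effective Chebotarev theorem of [20] in its quasi-Riemann form [13]. So every class is represented by a prime $B<p\le B'$, where $B'=2^{B^{O(1)}}$ unconditionally and $B'=B^{O(1)}$ under QRH.

By Proposition 2, $\phi$ holds in all prime fields if and only if it holds in $\mathbb F_p$ for all $p\le B'$. By (F3) and Chebotarev's theorem, it holds in all pseudo-finite fields of characteristic zero if and only if it holds in $\mathbb F_p$ for all $B<p\le B'$.

Neither test requires computing $E$. Each can be performed in space polynomial in $n\log B'$. Each can also be performed by choosing $p$ universally and evaluating $\phi$, in alternating time polynomial in $n\log B'$ with $O(n)$ alternations. This proves (1) and (3).

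For (2) we use the abbreviation trick of Fischer and Rabin [12]. Put $N_i=2^{2^i}$, which is definable by $i$ squarings. Let $I_0(x)$ be $x=0\vee x=1$, and let $I_{i+1}(x)$ be
$$\exists a\,\exists b\,\big[x=a+N_ib\ \wedge\ \forall z\,\big((z=a\vee z=b)\to I_i(z)\big)\big].$$
Then $I_i$ has size polynomial in $i$, and defines $\{0,\dots,N_i-1\}$. The order on this set is definable from addition. Its binary relations correspond to subsets of $I_{i+1}$, and by (F4) we can quantify over these.

Fix a machine for a problem in $\mathcal A$ and an input. Choose $i$, polynomial in the input length, so that $N_i$ exceeds the running time. The usual tableau encoding [23] expresses acceptance by a second-order sentence over $(I_i,<)$ of polynomial size, with a block of binary relations for each alternation. We obtain a ring sentence $\psi$ that expresses acceptance in every pseudo-finite field of characteristic zero.

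For prime fields, use $\kappa\to\psi$, with a guard $\kappa$ as in [2]. The guard says that $-1\notin I_{i+2}$, and that the coded subsets of $I_{i+1}$ are closed under changing the membership of one element. It holds in all sufficiently large prime fields, and the encoding is correct wherever it holds. ∎

## 6. Separating consecutive RQC levels with stable theories

Theorem 1 shows that pseudo-finite fields realize only one finite level of collapse. Among stable theories, every level occurs.

**Theorem 5.** *For every $k\ge2$ there is a complete, decidable, $\omega$-stable theory that is $k$-RQC but not $(k-1)$-RQC.*

As in [2], we encode a set of integers in a theory. Let $\mathrm{Sp}_k$ be the class of sets of positive integers that are spectra of $k$th-order sentences of pure equality. Truth definitions give $\mathrm{Sp}_k\ne\mathrm{Sp}_{k+2}$ [2, 18]. A standard padding argument sharpens this.

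**Lemma 8.** *$\mathrm{Sp}_k\ne\mathrm{Sp}_{k+1}$ for every $k\ge2$.*

*Proof.* Suppose they are equal, and let $J\in\mathrm{Sp}_{k+2}$. Let $r$ bound the arities in a sentence for $J$. On a set of size $2^{n^r}$, second-order quantifiers can guess an identification of the elements with the $r$-ary relations on an $n$-element subset. This lowers the higher orders by one. So $J'=\{2^{n^r}:n\in J\}$ lies in $\mathrm{Sp}_{k+1}=\mathrm{Sp}_k$.

Now interpret a $k$th-order sentence for $J'$ on the $r$-ary relations over an $n$-element set. This shows that $J\in\mathrm{Sp}_{k+1}=\mathrm{Sp}_k$. Thus $\mathrm{Sp}_{k+2}=\mathrm{Sp}_k$, a contradiction. ∎

*Proof of Theorem 5.* For $k=2$, let $J$ be the even numbers. Otherwise choose $J\in\mathrm{Sp}_k\setminus\mathrm{Sp}_{k-1}$. Let $M$ have an equivalence relation $\sim$ with classes $C_n$, $n\ge1$, and a permutation $s$. The class $C_n$ consists of one $s$-cycle of length $n$ if $n\in J$, and of two such cycles otherwise. Include $s^{-1}$ and a constant for each element in the language.

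Take as axioms the diagram of $M$, and the statements that $\sim$ is an equivalence relation, that $s$ permutes each class with inverse $s^{-1}$, and that each $C_n$ and each set $\{x:s^nx=x\}$ contains only its named elements. In an $\omega$-saturated model, the unnamed elements form infinitely many classes, each made of infinitely many infinite $s$-orbits. Back-and-forth gives completeness and quantifier elimination. Decidability follows since $J$ is decidable, and counting types gives $\omega$-stability.

Let $P$ be one cycle of $C_n$. The sentence "$P$ is a union of classes" holds exactly when $n\in J$. For large $n$, quantifier elimination turns an equivalent $(k-1)$-RQ sentence into a $(k-1)$th-order sentence about the directed $n$-cycle. For $k=2$ this would define the parity of a cycle in first-order logic. For $k>2$ we could guess the cycle, and conclude that $J\in\mathrm{Sp}_{k-1}$. So the theory is not $(k-1)$-RQC.

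To prove $k$-RQC, work in $M$ and consider $\exists x\,\psi$, where $\psi$ is $k$-RQ with quantifier-free $L$-subformulas. Assume that its relational atoms are applied to variables. Write its equalities involving $x$ as $s^ix=y$ with $|i|\le r$, where $y$ is a variable or constant. Let $A$ consist of the active domain, the other free variables, the constants of $\psi$, and $C_1\cup\dots\cup C_r$. Put $N=\{s^ia:a\in A,\ |i|\le r\}$.

Witnesses in $N$ are named by terms over $A$. For $x\notin N$, the truth of $\psi$ depends only on which class meeting $A$, if any, contains $x$. A class disjoint from $A$ always exists. So it remains to express, for $a\in A$, that $N$ covers the class $[a]$.

This happens exactly when $N\cap[a]$ is closed under $s$ and either consists of two cycles, or is a single cycle whose length lies in $J$. Connectivity is second-order and $J\in\mathrm{Sp}_k$, so this condition is $k$-RQ. ∎

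## 7. Discussion and open issues

The level of collapse is now known for every pseudo-finite field, both in the ring language and up to expansion. The difference between the characteristics comes from ramification. Lemma 4 and Proposition 2 rely on the tameness of covers, while the definition of linear span uses Artin–Schreier covers, which are wild.

Our matching upper bound, Theorem 4(3), depends on QRH. Without it, we have only placed the two theories between $\mathcal A$ and triply exponential space. In positive characteristic we give no new upper bounds. In particular, we do not settle the conjecture of [2] that some completions are elementary for a fixed number of variables. We also leave open their question of whether every NIP theory has an $\omega$-RQC expansion.
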